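# A short proof of Takata's Poincaré duality and assembly theorem for proper $LT$-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takata constructed a Poincaré duality map and a topological assembly map for proper $LT$-spaces, and proved that they carry the index element of a twisted Dirac operator to the twisting line bundle and then to the analytic index. We give a short proof of the whole theorem. The function algebra acts by pointwise multiplication on a Gaussian $L^2$-space. Two commutator computations and two explicit homotopies then reduce everything to classical finite-dimensional results.

## 1. Introduction

Let $T$ be the circle group and $LT$ its loop group. The theorem considered here is the Main Theorem of Takata's paper [T1, §4.4]. It concerns the index element of [T2], as reformulated in [T1], and the analytic index of [T3] and Takata's thesis. The function algebra goes back to Higson–Kasparov–Trout [HKT], Gong–Wu–Yu [GWY] and a lecture of Yu. The later papers [T4, T5] build on these constructions. To my knowledge, the proof in [T1] is the only previous one.

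That proof uses:

- Kasparov products for groups and groupoids that are not locally compact, the latter deferred to a separate paper;
- an auxiliary inductive-limit algebra, Hermite-basis estimates and several approximation lemmas;
- a computation of $KK(\mathcal S,\mathcal S)$, a rotation argument and a factorization of the Bott element;
- a direct verification of an unbounded Kasparov product over the whole space.

**What is new is a proof that needs none of these.** It rests on four observations.

1. Takata's Hilbert space is the $L^2$-space of a Gaussian measure carried by the Hilbert manifold itself, and his representation is pointwise multiplication.
2. Poincaré duality is composition with a family of homomorphisms, and its values are determined on a finite-dimensional slice.
3. The potential of the Dirac operator is orthogonal to the radial vector field. This lets us scale the infinite-dimensional part of the Bott map to zero. The same device handles the finite-dimensional part.
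4. The infinite-dimensional part of the assembly map is controlled by one bounded commutator.

The Gaussian model of Fock space is classical (Wiener, Itô, Segal). The oscillator below is a weighted Bott–Dirac operator in the sense of [HKT]. Restriction to a slice is an elementary instance of Morita invariance, known for locally compact groupoids [LG]; for transversals in loop group spaces see [LS].

Only definitions are taken from [T1]. We write them in convenient coordinates, and the appendix checks that the objects are Takata's.

## 2. Setting and statement

### The spaces

Fix $k\ge 1/2$, $l>4$ and $m\ge k+l$. Let $U$ be the real Hilbert space of mean-zero $L^2_k$ functions on the circle, with orthonormal basis $e_{2n-1}=n^{-k}\cos n\theta$, $e_{2n}=n^{-k}\sin n\theta$. Put
$$n_j=\lceil j/2\rceil,\qquad Ne_j=n_je_j,\qquad Je_{2n-1}=-e_{2n},\qquad Je_{2n}=e_{2n-1}.$$
Let $U_m\subset U$ be the Hilbert space with norm $|N^{m-k}g|$.

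The $L^2_m$ loop group is $G_m=\Gamma\times U_m$, where $\Gamma=T\times\mathbb Z$. Its central extension $G_m^\tau$ is the central product of a circle extension $\Gamma^\tau$ of $\Gamma$ and the extension of $U_m$ with cocycle
$$\tau(g,u)=\exp i\langle N^{1-2k}g,Ju\rangle .$$

Let $M$ be a compact even-dimensional Riemannian manifold with a $T$-equivariant spinor bundle and a $T$-invariant smooth map $M\to T$. The *proper $LT$-space* $\mathcal M_m$ is the pullback, along this map, of the holonomy map on $L^2_{m-1}$ connections over the circle. Each connection is uniquely a constant plus $du$ with $u\in U_m$, and its holonomy depends only on the constant. Hence
$$\mathcal M_m=X\times U_m,$$
where $X\to M$ is a $\mathbb Z$-cover. The group $U_m$ acts by translation. The group $\Gamma$ acts on $X$ properly, cocompactly and isometrically, preserving the orientation and the spinor bundle $S$.

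Give $\mathcal M=X\times U$ the product metric. *Twisted* means equivariant for the central extension, with the central circle acting by scalar multiplication. Let $\mathcal L$ be a twisted Hermitian line bundle on $\mathcal M$. Let $L$ be its restriction to $X=X\times\{0\}$, equipped with an invariant connection.

### The algebra

Let $Y$ be a Hilbert manifold with injectivity radius greater than $2\varepsilon$ and sectional curvature at most $\delta>0$, where $\varepsilon\sqrt\delta<\pi/2$. Fix $\varepsilon$ so that this holds for $Y=\mathcal M$.

Put $I=(-\varepsilon,\varepsilon)$ and $\mathcal S=C_0(I)$, graded by parity. Functions in $\mathcal S$ are extended by zero. For $p,y\in Y$ and $t\in I$ set
$$\Theta_p(y)=-\log_y p,\qquad \beta_p(f)(y,t)=f\big(te_0+\Theta_p(y)\big)\in \mathrm{Cl}(\mathbb Re_0\oplus T_yY),$$
with value $0$ if $d(p,y)\ge\varepsilon$. Here vectors are self-adjoint and satisfy $v^2=|v|^2$. The graded $C^*$-algebra $\mathcal A(Y)$ is generated by all the $\beta_p(f)$, $f\in\mathcal S$, in the supremum norm.

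### The groups

Let $KK_G^\tau(A,B)$ be the group of homotopy classes of twisted Kasparov modules. We write $RKK_G^\tau(Y;A,B)$ for Takata's $\mathcal RKK$-group of the constant fields $A$ and $B$ over $Y$.

Its cycles consist of a twisted, locally countably generated, continuous field $(E_p)_{p\in Y}$ of graded Hilbert $B$-modules, equivariant graded representations $\pi_p$ of $A$, and uniformly bounded odd operators $F_p$. Both $\pi_p$ and $F_p$ are $*$-strongly continuous in $p$. For $a\in A$, the expressions
$$[F_p,\pi_p(a)],\quad \pi_p(a)(F_p-F_p^*),\quad \pi_p(a)(1-F_p^2),\quad \pi_{gp}(a)(F_{gp}-gF_pg^{-1}) \tag{1}$$
must be continuous sections of the field of compact operators, the last one jointly in $(g,p)$. Homotopies are cycles with $B$ replaced by $B\otimes C[0,1]$. For $(Y,G)=(X,\Gamma)$ this group is the weight-one direct summand of Kasparov's $RKK^{\Gamma^\tau}(X;A,B)$.

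Commutators are graded. We write $\otimes$ for Kasparov products, $\times$ for exterior products, and $\sigma$ for the exterior product with $1_{\mathcal S}$. A line bundle defines a cycle with $F=0$.

The index element $[\mathcal D]$ is defined in §4. The algebra $C^*_\tau(LT)$, the map $\nu$ and the analytic index $\operatorname{ind}\mathcal D_{\mathcal L}$ are defined in §6. We also prove that these objects are well defined.

**Theorem (Takata).**

1. *The maps $\beta_p$ define homomorphisms*
$$\mathrm{PD}:KK^\tau_{G_m}(\mathcal A(\mathcal M),\mathcal S)\to RKK^\tau_{G_m}(\mathcal M_m;\mathcal S,\mathcal S),$$
*and $\mathrm{PD}[\mathcal D]=\sigma[\mathcal L]$. They are compatible with increasing $m$, so the same holds for the direct limits $\mathbb{KK}^\tau_{LT}$ and $\mathcal R\mathbb{KK}^\tau_{LT}$.*
2. *For $A=\mathbb C$ and $A=\mathcal S$, the topological assembly map is a homomorphism*
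$$\nu:RKK^\tau_{G_m}(\mathcal M_m;A,A)\to KK(A,A\otimes C^*_\tau(LT)),$$
*compatible with increasing $m$, and $\nu[\mathcal L]=\operatorname{ind}\mathcal D_{\mathcal L}$.*
3. *$\nu(\mathrm{PD}[\mathcal D])=\sigma(\operatorname{ind}\mathcal D_{\mathcal L})$.*

Part 3 is stated as in [T1, §6.3]; the statement in [T1, §4.4] suppresses $\sigma$. As in [T1, Theorem 1.2], we construct PD for every $Y$ as above.

### Classical facts used

Besides the formal properties of Kasparov's product for locally compact groups, we use four facts from $KK$-theory. The last three concern only the finite-dimensional manifold $X$ and the Lie group $\Gamma^\tau$.

**(F1)** (Baaj–Julg [BJ].) Let $D$ be odd, self-adjoint and regular. Suppose that $\pi(a)(D\pm i)^{-1}$ is compact for all $a$, and that for a dense set of $a$ the operator $\pi(a)$ preserves $\operatorname{dom}D$ and has bounded commutator with $D$. Then $F=D(1+D^2)^{-1/2}$ defines a Kasparov module. Exterior products are represented by $D_1\hat\otimes1+1\hat\otimes D_2$.

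By the resolvent integral for $F$, a bounded odd self-adjoint perturbation of $D$ changes $F$ by a locally compact operator, norm-continuously in the perturbation.

**(F2)** Twisting an equivariant Dirac-type operator by $L$ represents its Kasparov product with the class of $L$. This is the connection criterion [CS, Appendix A].

**(F3)** (Kasparov [K1, Theorem 4.8].) Put $\mathrm{Cl}_0(X)=C_0(X,\mathrm{Cl}\,TX)$. Let $[d_X]\in KK^{\Gamma^\tau}(\mathrm{Cl}_0(X),\mathbb C)$ be the class of $d+d^*$, with vectors acting on forms by exterior plus interior multiplication. Let $O_x$ be the open $\varepsilon$-ball about $x$, and let $[\Theta]$ be the class of the family $(\mathrm{Cl}_0(O_x),\Theta_x/\varepsilon)_{x\in X}$. Then
$$[\Theta]\otimes[d_X]=1\in RKK^{\Gamma^\tau}(X;\mathbb C,\mathbb C).$$

**(F4)** (Kasparov [K1, Theorem 3.11], [K2, §5].) Descent $j$ for $\Gamma^\tau$ respects products and commutes with $\sigma$. Let $[c_X]$ be the class of the cut-off projection in $C_0(X)\rtimes\Gamma^\tau$. The analytic index of an equivariant Dirac operator $D$ on $X$ is $\operatorname{ind}_\Gamma D=[c_X]\otimes j[D]$.

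## 3. Poincaré duality and restriction to the slice

**Lemma 1.** *For $f\in\mathcal S$, the map $p\mapsto\beta_p(f)$ is norm-continuous. For an isometry $g$, we have $g\cdot\beta_p(f)=\beta_{gp}(f)$.*

*Proof.* The second claim is immediate. For the first, Rauch's comparison theorem (for Hilbert manifolds, see [Bi]) gives
$$|d(\exp_y)_v w|\ge\frac{\sin(\sqrt\delta|v|)}{\sqrt\delta|v|}\,|w|\ge \tfrac14|w|\qquad(|v|<3\varepsilon/2).$$
So $|\Theta_p(y)-\Theta_q(y)|\le4d(p,q)$ whenever $d(p,q)<\varepsilon/2$ and $y$ is within $\varepsilon$ of $p$ or $q$. At all other $y$, both $\beta_p(f)$ and $\beta_q(f)$ vanish. Finally, $v\mapsto f(v)$ is uniformly continuous with a modulus independent of the dimension, since any two vectors lie in a plane. ∎

Let $G$ act continuously and isometrically on $Y$, and let $(E,\pi,F)$ be an equivariant or twisted Kasparov $(\mathcal A(Y),\mathcal S)$-module. Define
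$$\mathrm{PD}(E,\pi,F)=(E,\pi\circ\beta_p,F)_{p\in Y}.$$
By Lemma 1 this family is equivariant and satisfies (1). The construction respects sums and homotopies, so it defines a homomorphism.

For $Y=\mathcal M$ and $G=G_m$, let $p$ range only over $\mathcal M_m$. This gives the maps in part 1, and they visibly commute with increasing $m$.

**Lemma 2.** *If $G_m$ acts trivially on $A$ and $B$, restriction to $X$ is an isomorphism*
$$\operatorname{res}:RKK^\tau_{G_m}(X\times U_m;A,B)\to RKK^\tau_\Gamma(X;A,B).$$

*Proof.* Extend a cycle over $X$ constantly along $U_m$. Let $(g,z)\in U_m^\tau$ map the fibre at $(x,u)$ to the fibre at $(x,u+g)$ by the scalar $z\tau(g,u)$. This extension respects homotopies and is a right inverse of $\operatorname{res}$.

Now take any cycle $(E,\pi,F)$ over $X\times U_m$. The maps $(u,1):E_{(x,0)}\to E_{(x,u)}$ identify the extension of its restriction with $(E,\pi,F')$, where $F'_{(x,u)}=uF_{(x,0)}u^{-1}$. By the last condition in (1), $\pi(a)(F-F')$ is a continuous compact section. Hence the straight line from $F'$ to $F$ is a homotopy. ∎

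## 4. The index element

Consider the Gaussian probability measure
$$\mu=\prod_j (n_j^l/\pi)^{1/2}e^{-n_j^lu_j^2}\,du_j .$$
Since $\int\sum_j u_j^2\,d\mu=\sum_j(2n_j^l)^{-1}<\infty$, it is carried by $U$. Let $\Lambda$ denote the complexified, completed exterior algebra, and put
$$\mathcal K=L^2(U,\mu;\Lambda U)\ \hat\otimes\ L^2(X;L\otimes\Lambda TX).$$
This is a space of sections over $\mathcal M$. Denote its grading operator by $\eta$.

Let $\psi^*(v)$ be exterior multiplication by $v$, let $\psi(v)$ be its adjoint, and put $c_-(v)=\psi^*(v)-\psi(v)$. Define $c_+$ linearly on $TX\oplus U$ by
$$c_+(v)=\psi^*(v)+\psi(v)\quad(v\in TX),\qquad c_+(Jv)=\psi^*(v)+\psi(v)\quad(v\in U).$$
Then $c_\pm(v)^2=\pm|v|^2$, and $c_+(v)$, $c_-(w)$, $\eta$ anticommute pairwise.

**The representation.** Identify $\mathcal S\hat\otimes\mathcal K\cong\mathcal K\hat\otimes\mathcal S=C_0(I,\mathcal K)$. Operators on $\mathcal K$ then act pointwise, and the odd multiplier $t$ of $\mathcal S$ acts as $t\eta$. Let $\pi(a)$, for $a\in\mathcal A(\mathcal M)$, be pointwise multiplication, with $e_0$ acting as $\eta$ and tangent vectors acting by $c_+$. This is a graded $*$-representation.

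**The operator.** In $L^2(\mu)$ we have $\partial_j^*=-\partial_j+2n_j^lu_j$. Write $\psi_j=\psi(e_j)$, and let $u^{[n]}$ be the component of $u$ in the plane spanned by $e_{2n-1},e_{2n}$. Put $Q=\sum_nQ_n$, where
$$\begin{aligned}
Q_n&=n^{-l/4}\sum_{n_j=n}(\psi_j^*\partial_j+\psi_j\partial_j^*)\\
&=n^{-l/4}\sum_{n_j=n}c_-(e_j)(\partial_j-n^lu_j)+n^{3l/4}c_+(Ju^{[n]}).
\end{aligned}\tag{2}$$
Let $d_L=\sum_i c_-(v_i)\nabla_{v_i}$, for a local orthonormal frame $(v_i)$ of $TX$. This is $d+d^*$ twisted by $L$. Set
$$\mathcal D=Q\hat\otimes1+1\hat\otimes d_L.$$

Let $\mathcal C\subset\mathcal K$ consist of the smooth sections that are compactly supported in $X$, involve only finitely many $u_j$ and $e_j$, and have all derivatives of at most exponential growth. On $\mathcal C$ the sum defining $Q$ is finite and $\mathcal D$ is symmetric. We have
$$Q^2=\sum_jn_j^{-l/2}\big(\partial_j^*\partial_j+2n_j^l\psi_j^*\psi_j\big).$$
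Products of Hermite polynomials with wedge monomials form an eigenbasis, with eigenvalues $2\sum_jn_j^{l/2}(p_j+q_j)$ for integers $p_j\ge0$ and $q_j\in\{0,1\}$. So $Q$ is essentially self-adjoint, has compact resolvent, and has kernel spanned by the even vector $1$. Thus
$$[Q]=1\in KK(\mathbb C,\mathbb C).\tag{3}$$

Since $X$ is complete, $\mathcal D$ is essentially self-adjoint on $\mathcal C$. Moreover,
$$\chi(\mathcal D\pm i)^{-1}\ \text{ is compact for }\chi\in C_c(X).\tag{4}$$
Indeed, on the $\lambda$-eigenspace of $Q^2$, the operator $\chi(1+\mathcal D^2)^{-1/2}$ equals $\chi(1+\lambda+d_L^2)^{-1/2}$. This is compact by Rellich's lemma, and its norm tends to $0$ as $\lambda\to\infty$.

Call $f\in\mathcal S$ a *test function* if $f(t)=h(t^2)$ or $f(t)=th(t^2)$ with $h\in C_c^\infty(-\infty,\varepsilon^2)$. Test functions span a dense $*$-subalgebra. The next lemma supplies both the index element and the main homotopy.

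**Lemma 3.** *Let $f$ be a test function. For $z=(x,s,t)\in X\times[0,1]\times I$, let $a_z$ be multiplication on $\mathcal K$ by*
$$a_z(y,u)=f\big(t\eta+c_+(\Theta_x(y)+su)\big),$$
*understood as $0$ for $y\notin O_x$. Then $a_z$ preserves $\operatorname{dom}\mathcal D$. Both $a_z$ and $[\mathcal D,a_z]$ are uniformly bounded and $*$-strongly continuous in $z$. The operators $a_z(\mathcal D\pm i)^{-1}$ are compact, are norm-continuous in $z$, and vanish for $|t|$ near $\varepsilon$.*

*Proof.* With $v=te_0+\Theta_x(y)+su$, the function $a_z$ is $h(|v|^2)$ or $vh(|v|^2)$. So $a_z$, its covariant derivative in $y$, and each $\partial_ja_z$ are jointly continuous in $(z,y,u)$. They are bounded by a constant independent of $z,y,u,j$; for the derivative of $\Theta$ this uses cocompactness.

Put $a_z^r(y,u)=a_z(y,u^{[1]}+\dots+u^{[r]})$. Multiplication by $a_z^r$ preserves $\mathcal C$. The key point is that, for every $n$,
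$$Ju^{[n]}\ \perp\ te_0+\Theta_x(y)+s(u^{[1]}+\dots+u^{[r]}).$$
Hence the potential $c_+(Ju^{[n]})$ in (2) graded-commutes with $a_z^r$, as does every $c_-(w)$. On $\mathcal C$ we therefore have
$$[\mathcal D,a_z^r]=\sum_ic_-(v_i)\,(\nabla_{v_i}a_z^r)+\sum_{j}n_j^{-l/4}c_-(e_j)\,(\partial_ja_z^r).\tag{5}$$

Since $l>4$, the series $\sum_j n_j^{-l/4}$ converges. As $r\to\infty$, both $a_z^r$ and the right side of (5) converge boundedly and pointwise, hence strongly as operators. Because $\mathcal D$ is closed and $\mathcal C$ is a core, $a_z$ preserves $\operatorname{dom}\mathcal D$ and (5) holds with $a_z$ in place of $a_z^r$. Dominated convergence gives $*$-strong continuity in $z$.

Locally in $x$ we have $a_z=a_z\chi$ for some $\chi\in C_c(X)$. Compactness and norm continuity now follow from (4). Finally, $a_z=0$ when $t^2$ exceeds the support of $h$. ∎

**The group action.** The group $\Gamma^\tau$ acts on the second factor of $\mathcal K$ and commutes with $\mathcal D$. For $g\in U_m$ we have $N^lg\in U$, and we put
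$$(W_g\xi)(y,u)=\tau(g,u)\,e^{\langle N^lg,u\rangle-\langle N^lg,g\rangle/2}\,\xi(y,u-g).$$
The Cameron–Martin formula [Bo, §2.4] says that the translate of $\mu$ by $g$ has density $e^{2\langle N^lg,u\rangle-\langle N^lg,g\rangle}$. So $W_g$ is unitary. Directly from the formula,
$$W_gW_{g'}=\tau(g,g')W_{g+g'},\qquad W_g\pi(a)W_g^{-1}=\pi(g\cdot a).$$
For continuous $\xi\in\mathcal K$, the section $W_g\xi$ is pointwise continuous in $g$ and has constant norm. It is therefore continuous in $L^2$, so $W$ is strongly continuous.

For finitely supported $g$, the operator $W_g$ preserves $\mathcal C$. Conjugation by it replaces $u$ by $u-g$ and adds $i(JN^{1-2k}g)_j$ to $\partial_j-n_j^lu_j$. By (2),
$$W_g\mathcal DW_g^{-1}-\mathcal D=i\,c_-(JN^{1-2k-l/4}g)-c_+(JN^{3l/4}g).\tag{6}$$
The right side is linear in $g$, with norm at most $2|N^lg|$. By density, strong continuity of $W$ and closedness of $\mathcal D$, every $W_g$ preserves $\operatorname{dom}\mathcal D$ and satisfies (6).

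**Proposition 4.** *The triple $(\mathcal S\hat\otimes\mathcal K,\pi,\mathcal D)$ defines a class $[\mathcal D]\in KK^\tau_{G_m}(\mathcal A(\mathcal M),\mathcal S)$.*

*Proof.* Lemma 3 with $s=1$ verifies the hypotheses of (F1) for $\beta_{(x,0)}(f)$, where $f$ is a test function. Conjugating by $W_g$ and using (6) verifies them for $\beta_{(x,g)}(f)$ with $g\in U_m$. By Lemma 1, these elements generate a dense $*$-subalgebra. Equivariance follows from (6) and the perturbation statement in (F1). ∎

## 5. Proof of part 1

By Lemma 2, it suffices to prove $\operatorname{res}\mathrm{PD}[\mathcal D]=\sigma[L]$.

**Step 1: remove $U$.** By Lemma 3 and (F1),
$$\Big(\mathcal S\hat\otimes\mathcal K,\quad f\mapsto f\big(t\eta+c_+(\Theta_x+su)\big),\quad\mathcal D\Big)_{x\in X},\qquad 0\le s\le1,$$
is a homotopy of twisted cycles over $X$. At $s=1$ it represents $\operatorname{res}\mathrm{PD}[\mathcal D]$. At $s=0$ the representation does not involve $U$, so the cycle is an exterior product with $[Q]$. By (3),
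$$\operatorname{res}\mathrm{PD}[\mathcal D]=[\beta^X]\otimes\sigma[d_L].\tag{7}$$
Here $[\beta^X]$ is the class of the family of homomorphisms
$$\mathcal S\to\mathcal S\hat\otimes\mathrm{Cl}_0(X),\qquad f\mapsto f(t+\Theta_x).$$

**Step 2: $[\beta^X]=\sigma[\Theta]$.** Let $d=\dim X$, and put $\omega=i^{d/2}v_1\cdots v_d$ for an oriented orthonormal frame. This is an even, $\Gamma$-invariant, self-adjoint unitary that anticommutes with tangent vectors.

Put $F_x=i\omega\Theta_x/\varepsilon$. This operator is odd and self-adjoint, satisfies $F_x^2=|\Theta_x|^2/\varepsilon^2$, and anticommutes with both odd multipliers $t$ and $\Theta_x$. Consider
$$\big(\mathcal S\hat\otimes\mathrm{Cl}_0(O_x),\quad f\mapsto f(t+s\Theta_x),\quad F_x\big)_{x\in X},\qquad0\le s\le1.$$
The commutators $[F_x,f(t+s\Theta_x)]$ vanish. The function $f(t+s\Theta_x)(1-F_x^2)$ tends to zero as $|t|\to\varepsilon$ and at the boundary of $O_x$, uniformly in $s$ and $x$. It is therefore a continuous compact section, and we have an equivariant homotopy.

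At $s=1$ the representation takes values in the compact operators. We may then replace $F_x$ by $0$, obtaining $[\beta^X]$. At $s=0$ we obtain $\sigma[\Theta]$, because
$$F_x=e^{i\pi\omega/4}\,(\Theta_x/\varepsilon)\,e^{-i\pi\omega/4}.$$

**Step 3: move the line bundle.** Parallel transport along radial geodesics identifies $L|_{O_x}$ with $O_x\times L_x$, continuously and equivariantly in $x$. So (F2) and (F3) give
$$[\Theta]\otimes[d_L]=[L]\otimes[\Theta]\otimes[d_X]=[L].$$
Together with (7) and Step 2, this yields $\operatorname{res}\mathrm{PD}[\mathcal D]=\sigma[L]$. ∎

## 6. Proof of parts 2 and 3

Let $V=L^2(U,\mu)$, and let $P\in\mathbb K(V)$ be the projection onto the constants. The operators
$$\alpha_n=\tfrac12n^{-l/2}(\partial_{2n-1}+i\partial_{2n})$$
satisfy $[\alpha_n,\alpha_{n'}^*]=\delta_{nn'}$ on polynomials. Let $\mathsf F$ and $\Sigma$ be the bosonic and fermionic Fock spaces over $\ell^2(\mathbb N)$, with normalized annihilators $b_n$ and $\zeta_n$. Only $\Sigma$ is nontrivially graded. Define
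$$\begin{aligned}
D'&=\sum_n\lambda_n(b_n\zeta_n^*+b_n^*\zeta_n)&&\text{on }\mathsf F\otimes\Sigma,\\
D''&=1\otimes D'+\sum_n\kappa_n(\alpha_n\zeta_n^*+\alpha_n^*\zeta_n)&&\text{on }V\otimes\mathsf F\otimes\Sigma,
\end{aligned}$$
with $\lambda_n=\sqrt{2n}$ and $\kappa_n=2n^{-3l/2}$. We use only that $\lambda_n\to\infty$ and $\sum_n|\kappa_n|<\infty$.

Both operators are symmetric. They preserve the finite-dimensional spaces obtained by bounding the modes that occur and the total degree (polynomial degree plus particle number). These spaces have dense union, so both operators are essentially self-adjoint on that union. Also
$$D'^2=\sum_n\lambda_n^2(b_n^*b_n+\zeta_n^*\zeta_n),$$
so $D'$ has compact resolvent and defines $[D']\in KK(\mathbb C,\mathbb C)$.

**Lemma 5.** *The operator $D''$ defines a class $[D'']\in KK(\mathbb K(V),\mathbb C)$, and $[P]\otimes[D'']=[D']$.*

*Proof.* For a polynomial $\phi\in V$, put $\iota_\phi\xi=\phi\otimes\xi$. Then
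$$R_\phi:=D''\iota_\phi-\iota_\phi D'=\sum_n\kappa_n\big(\iota_{\alpha_n\phi}\,\zeta_n^*+\iota_{\alpha_n^*\phi}\,\zeta_n\big).$$
For large $n$ we have $\alpha_n\phi=0$ and $\|\alpha_n^*\phi\|=\|\phi\|$, so $R_\phi$ is bounded. Hence $\iota_\phi$ maps $\operatorname{dom}D'$ into $\operatorname{dom}D''$. Taking adjoints, $\iota_\phi^*$ maps $\operatorname{dom}D''$ into $\operatorname{dom}D'$. It follows that
$$[D'',\iota_\phi\iota_{\phi'}^*]=R_\phi\iota_{\phi'}^*-\iota_\phi R_{\phi'}^*$$
is bounded, and that
$$(D''\pm i)^{-1}\iota_\phi=\big(\iota_\phi-(D''\pm i)^{-1}R_\phi\big)(D'\pm i)^{-1}$$
is compact. The operators $\iota_\phi\iota_{\phi'}^*$ span a dense subalgebra of $\mathbb K(V)\otimes1$, so (F1) applies.

In particular, $D''$ commutes with $P=\iota_1\iota_1^*$ up to a bounded operator. So $[P]\otimes[D'']$ is represented by the corner $\iota_1^*D''\iota_1=D'+\iota_1^*R_1$, a bounded perturbation of $D'$. ∎

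Recall that $A\rtimes\Gamma^\tau=\bigoplus_{q\in\mathbb Z}A\rtimes_{q\tau}\Gamma$ for a $\Gamma$-algebra $A$. The class $[c_X]$ lies in the summand $q=0$. The descent of a twisted cycle maps this summand to the summand $q=1$. The descent of the untwisted spinor Dirac operator $D_S$ on $X$ preserves $q$.

Let $\mathsf M\in KK(\mathbb C,\mathbb K(\mathsf F))$ be the class of the Morita module $\mathsf F^*$. Takata's group algebra and analytic index are
$$C^*_\tau(LT)=(\mathbb C\rtimes_\tau\Gamma)\otimes\mathbb K(\mathsf F),\qquad \operatorname{ind}\mathcal D_{\mathcal L}=\operatorname{ind}_\Gamma(D_{L\otimes S})\times([D']\otimes\mathsf M).$$

For $y\in RKK^\tau_{G_m}(\mathcal M_m;\mathbb C,\mathbb C)$, regard $\operatorname{res}y$ as an element of $KK^\tau_\Gamma(C_0(X),C_0(X))$. The assembly map is the product of the Mishchenko class, the descent of $y$, and the descended Dirac class:
$$\nu(y)=\big([c_X]\times[P]\big)\otimes\big(j(\operatorname{res}y)\times1_{\mathbb K(V)}\big)\otimes\big(j[D_S]\times([D'']\otimes\mathsf M)\big).$$
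For coefficients $\mathcal S$, apply $\sigma$ to the two outer factors.

By Lemma 5 these are ordinary Kasparov products of well-defined classes. So $\nu$ is a homomorphism, and $\nu\sigma=\sigma\nu$. It is compatible with increasing $m$ because it factors through $\operatorname{res}$.

Multiplying the two tensor factors separately, (F4) and Lemma 5 give
$$\nu(y)=\Big([c_X]\otimes j\big(\operatorname{res}y\otimes[D_S]\big)\Big)\times([D']\otimes\mathsf M).$$
For $y=[\mathcal L]$, (F2) gives $\operatorname{res}y\otimes[D_S]=[D_{L\otimes S}]$. By (F4), the first factor is then $\operatorname{ind}_\Gamma(D_{L\otimes S})$. This proves part 2. Part 3 follows:
$$\nu(\mathrm{PD}[\mathcal D])=\nu(\sigma[\mathcal L])=\sigma(\nu[\mathcal L])=\sigma(\operatorname{ind}\mathcal D_{\mathcal L}).\qquad∎$$

## Appendix. Comparison with Takata's notation

**Poincaré duality** ([T1, §5.1]). Takata takes the Kasparov product with the family $(\mathcal A(\mathcal M),\beta_p,0)$. Any such product restricts over $X$ to an ordinary Kasparov product with a homomorphism, which is composition with that homomorphism. By Lemma 2, it agrees with our PD.

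**Spinors** ([T1, §§4.1, 5.2]). Takata uses $S^*\hat\otimes S$ with
$$c_-=(\gamma-i\gamma^*)/\sqrt2,\qquad c_+=(i\gamma-\gamma^*)/\sqrt2,$$
which he calls $c$ and $c^*$. Here $\gamma$ and $\gamma^*$ are the Clifford actions on $S$ and $S^*$.

Over $U$, the operators $\psi(v)=(c_+(Jv)-c_-(v))/2$ satisfy the canonical anticommutation relations and kill the cyclic vacuum vector. This identifies $S_U^*\hat\otimes S_U$ with $\Lambda U$.

Over $X$, the operators $(c_+(v)-c_-(v))/2$ have a common kernel line $\Omega$, and $S^*\hat\otimes S\cong\Lambda TX\otimes\Omega$. These data are associated with the oriented frame bundle. Since $S^*\hat\otimes S\cong\mathrm{Cl}(\mathbb R^d)\cong\Lambda\mathbb R^d$ as $SO(d)$-modules, taking determinants shows that the connected group $SO(d)$ acts trivially on $\Omega$. So $\Omega$ is spanned by a fixed combination of $1$ and the volume element. It is even and has a parallel invariant trivialization.

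**The index element** ([T1, §5.2]). Takata's Hilbert space is the inductive limit of the spaces $L^2(\mathbb R^{2r})$ under tensoring with the unit vectors $(n^l/\pi)^{1/2}e^{-n^l|u^{[n]}|^2/2}$. Dividing by these Gaussians identifies it with $L^2(U,\mu)$. This turns his derivatives into $\partial_j-n_j^lu_j$ and his twisted translations into $W_g$.

His operator is $({}^R\partial+i\,{}^L\partial)/\sqrt2$. On the $n$-th plane, the two terms ${}^R\partial$ and ${}^L\partial$ are
$$n^{-l/4}\big(\gamma(\nabla)+in^l\gamma(Ju^{[n]})\big),\qquad n^{-l/4}\big(-\gamma^*(\nabla)+in^l\gamma^*(Ju^{[n]})\big).$$
Their combination is (2). His representation is given on generators by functional calculus with the Clifford operator $\sum_j u_jc_+(e_j)$. That operator is multiplication by $c_+(u)$, so his representation is our $\pi$.

**Crossed products** ([T1, §6]). Takata defines these as $\Gamma$-invariant sections over $X$ with values in compact operators on $V\otimes L^2(\Gamma,q\tau)$, and similarly for modules. Since $\Gamma$ acts trivially on $V$, $\mathsf F$ and $\Sigma=S_U$, these factors split off. What remains is the ordinary crossed product written with integral kernels:
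$$k_e(x)(g,h)=g^{-1}\cdot e(gh^{-1})(gx),\qquad e(g)(x)=k_e(x)(1,g^{-1}).$$

For a proper $\Gamma^\tau$-algebra $A$, this is the standard isomorphism of $A\rtimes\Gamma^\tau$ with the generalized fixed-point algebra of $A\otimes\mathbb K(L^2\Gamma^\tau)$ [EE, Theorem 2.14]. Applied to linking algebras, it also identifies the modules. It intertwines invariant operators, and $F$ can be made invariant by averaging. For a cut-off function $\rho$, it sends the cut-off projection to the rank-one projections onto $g\mapsto\rho(gx)^{1/2}$, which are Takata's.

For $L^2(X,S)\rtimes\Gamma^\tau$, his inner product is the usual one. Indeed, substitution and $\int\rho(g^{-1}x)\,dg=1$ give
$$\int_X\rho(x)\iint\big\langle k_e(x)(g,h),k_{e'}(x)(g,g_0^{-1}h)\big\rangle\,dg\,dh\,dx=\int\langle e(h),e'(hg_0)\rangle_{L^2}\,dh .$$

Finally, $\mathsf F$ is the dual of his positive energy representation of $U_m^\tau$. Transposition identifies his module $\underline{\mathbb C\rtimes_{-\tau}U_m}$ with $\mathbb K(\mathsf F)=\mathsf F\otimes\mathsf F^*$. It identifies his operators $\widetilde{D_3}$ and $\widetilde{D_2}+\widetilde{D_3}$ with $D'\otimes1$ and $D''\otimes1$.

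**A normalization.** The value $\lambda_n=\sqrt{2n}$ corresponds to normalizing the generators in $\widetilde{D_3}$ in the $L^2_{1/2}$ metric. The $L^2_m$ metric would give $\lambda_n=\sqrt2\,n^{1-m}\to0$, and then the analytic index would be undefined. The compact resolvent used in [T1, §6.2] is equivalent to $\lambda_n\to\infty$, and our proof covers every such normalization.
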